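\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lsm}{\lesssim}

\begin{document}

\title{Global entropy solutions for the Euler--Schr\"odinger system with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35L65, 35Q31}

\begin{abstract}
We construct global entropy solutions, for large data, to the one dimensional compressible Euler equations coupled to a Schr\"odinger equation by the ponderomotive force. For an isothermal gas, bounded variation is propagated and no vacuum forms. Solutions whose fluid part has small variation are unique.
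\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper is about the Euler--Schr\"odinger system on the real line,
\begin{equation}\label{ES}
\left\{\begin{array}{l}
iE_t+E_{xx}=(n-1)E,\\[2pt]
n_t+m_x=0,\\[2pt]
m_t+\big(m^2/n+n^\gamma/\gamma\big)_x=-n\,\partial_x|E|^2,
\end{array}\right.\qquad \gamma\geq1.
\end{equation}
Here $E$ is the complex envelope of a short wave, and $n\geq0$ and $m=nv$ are the density and momentum of a gas. We write $U=(n,m)$, and denote the initial data by $(E_0,U_0)$. In plasma physics $E$ is a Langmuir field and the gas consists of ions. The system is an instance of Benney's interaction between short and long waves~\cite{Be}.

Linearizing the fluid equations at $\bar U=(1,0)$ gives the Zakharov system~\cite{Za}. Its one dimensional theory is well developed, see Ginibre, Tsutsumi and Velo~\cite{GTV} and Colliander, Holmer and Tzirakis~\cite{CHT}. The full fluid equations, however, form shocks. For $E=0$ and $\gamma>1$, global bounded entropy solutions were obtained by compensated compactness in work of DiPerna~\cite{DP}, Ding, Chen and Luo (see~\cite{DCL}), Lions, Perthame and Tadmor~\cite{LPT}, and Lions, Perthame and Souganidis~\cite{LPS}. For $\gamma=1$, Nishida~\cite{Ni} treated arbitrary data of bounded variation. Uniqueness and $L^1$ stability hold when the variation is small~\cite{BLY,Br,BD}.

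Less is known when shocks and short waves are both present. Dias, Figueira and Frid~\cite{DFF} proved existence for Schr\"odinger equations coupled to scalar conservation laws and to nonlinear elasticity; see also Amorim and Dias~\cite{AD}. The assumptions made there on the stress exclude gas dynamics. Dias and Frid~\cite{DF} solved a Navier--Stokes model in which the short wave is written in the Lagrangian coordinate, and Marroquin~\cite{Ma} did so for planar magnetohydrodynamics. In both papers the inviscid limit is taken with the interaction coefficient tending to zero, so the limiting system is decoupled. For a related model of Sentis~\cite{Se}, Bhandari, Ducomet, Ne\v{c}asov\'a and Simon~\cite{BDNS} found global smooth solutions with small density and expanding velocity. To our knowledge, neither global existence for general large data nor uniqueness in the presence of shocks was known for \eqref{ES}.

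The obstacle is a loss of derivatives. To keep the Riemann invariants of the gas bounded, one needs $\partial_x|E|^2\in L^1_tL^\infty_x$. The energy only puts $E_x$ in $L^2$, and the equation for $E_x$ contains $n_x$, over which there is no control. We show that the continuity equation makes up for this: it gives Strichartz estimates for $E_x$ which depend on the energy alone.

To state the results, let $F(U)=(m,m^2/n+n^\gamma/\gamma)$, define $e$ by $e''(n)=n^{\gamma-2}$, $e(1)=e'(1)=0$, and set
\[\eta(U)=\frac{m^2}{2n}+e(n),\qquad q(U)=\frac{m^3}{2n^2}+me'(n),\qquad
\cH=\int|E_x|^2+(n-1)|E|^2+\eta(U)\,dx.\]
Let $\ell(n)=\frac{2}{\gamma-1}n^{(\gamma-1)/2}$ for $\gamma>1$, $n\geq0$, and $\ell(n)=\log n$ for $\gamma=1$, $n>0$. The sets
\[\Sigma_R=\{(n,nv):\ |v|+\ell(n)\leq R\}\]
are convex, and $U,F,\eta,q$ are bounded on them. By an \emph{entropy solution} on $[0,T]$ we mean a distributional solution of \eqref{ES} such that $E\in C([0,T],H^1)$, $U$ is weak-$*$ continuous in time with values in some $\Sigma_R$, $\eta(U)\in L^\infty_tL^1_x$, and
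\begin{equation}\label{entropy}
\eta(U)_t+q(U)_x\leq-m\,\partial_x|E|^2\quad\text{in }\mathcal D'((0,T)\times\R).
\end{equation}

Our main theorem has no size restriction and allows vacuum.

\begin{theorem}[Global existence]\label{thm1}
Let $\gamma>1$ and $E_0\in H^1$. Suppose that $U_0$ takes values in $\Sigma_R$ and $\eta(U_0)\in L^1$. Then \eqref{ES} has an entropy solution for all $t\geq0$, with $\cH(t)\leq\cH(0)$ and
\begin{equation}\label{mainbound}
\|E(t)\|_{H^1}+\|\eta(U(t))\|_{L^1}\leq C,\qquad U(t,x)\in\Sigma_{R+C(1+t)}.
\end{equation}
The constant depends only on $\gamma$, $\|E_0\|_{H^1}$ and $\|\eta(U_0)\|_{L^1}$.
\end{theorem}

In the isothermal case, no field is strong enough to create a vacuum in the solutions we construct.

\begin{theorem}[Bounded variation]\label{thm2}
Let $\gamma=1$ and $E_0\in H^2$. Suppose that $\log n_0$ and $v_0$ have bounded variation and $\eta(U_0)\in L^1$. Then the conclusion of Theorem~\ref{thm1} holds, and for every $T$
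\[\sup_{0\leq t\leq T}\big(\|E(t)\|_{H^2}+\|\log n(t)\|_{L^\infty}+\TV(\log n(t))+\TV(v(t))\big)<\infty.\]
\end{theorem}

For the last result, let $\cU(\kappa)=\{U\in\bar U+L^1:\ \TV(U)\leq\kappa\}$.

\begin{theorem}[Uniqueness]\label{thm3}
Let $\gamma\geq1$. There are $0<\kappa_1<\kappa_0$ with the following properties.

\textnormal{(a)} Let $(E,U)$, $(\tilde E,\tilde U)$ be entropy solutions on $[0,T]$, both satisfying $U(t)\in\cU(\kappa_0)$ and $\|U(t)-\bar U\|_{L^1}+\|E(t)\|_{H^2}\leq M$. Then
\[\|(U-\tilde U)(t)\|_{L^1}+\|(E-\tilde E)(t)\|_{H^1}\leq C(M,T)\big(\|U_0-\tilde U_0\|_{L^1}+\|E_0-\tilde E_0\|_{H^1}\big).\]

\textnormal{(b)} For $U_0\in\cU(\kappa_1)$ and any $E_0\in H^2$, a solution of this kind exists up to a time $T>0$ depending only on $\gamma$ and $\|E_0\|_{H^2}$.
\end{theorem}

\begin{remark}
We do not prove uniqueness for the large solutions of Theorems~\ref{thm1} and~\ref{thm2}. In Theorem~\ref{thm3} the short wave may be large, but the variation of the gas may not.
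\end{remark}

We use the norms
\[X=L^1(\R)+L^2(\R),\qquad \|E\|_{S^0}=\|E\|_{L^\infty_tL^2_x}+\|E\|_{L^4_tL^\infty_x},\qquad \|E\|_{S^1}=\|E\|_{S^0}+\|E_x\|_{S^0}.\]
Call $(V,j)$ a \emph{conserved pair} if $V,j$ are real and bounded, $V_t+j_x=0$, and
\[\|(V,j)\|:=\|V\|_{L^\infty_tX}+\|j\|_{L^\infty_tX}<\infty.\]
Theorem~\ref{thm1} rests on three propositions. The central one concerns the linear Schr\"odinger equation. Its constants do not involve the $L^\infty$ norms of $V$ and $j$.

\begin{prop}\label{linear}
Let $(V,j)$ be a conserved pair on $[0,T]$ with norm at most $B$, and let $E_0\in H^1$. The solution of $iE_t+E_{xx}=VE$, $E(0)=E_0$, lies in $C([0,T],H^1)$, and
\begin{equation}\label{lin1}
\|E\|_{S^1}\leq C(B,T)\|E_0\|_{H^1}.
\end{equation}
If $\tilde E$ corresponds to another such pair and datum, then
\begin{equation}\label{lin2}
\|E-\tilde E\|_{S^1}\leq C(B,T)\big(\|E_0-\tilde E_0\|_{H^1}+\|\tilde E_0\|_{H^1}\|(V-\tilde V,j-\tilde j)\|\big).
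\end{equation}
\end{prop}

Next we define approximate solutions by a fractional step method, as is customary for balance laws~\cite{DCL,PRV}. Let $\varphi_\delta\geq0$, $0<\delta<1$, be a standard even mollifier, and let $t_k=kh$. On $[t_k,t_{k+1})$ we take for $U$ a solution of the unforced Euler equations starting from $U(t_k)$, as provided in Section~\ref{sec2}. We continue $E$ by solving
\[iE_t+E_{xx}=VE,\qquad (V,j)=\varphi_\delta*(n-1,m).\]
At the end of the step we apply the accumulated force:
\begin{equation}\label{kick}
U(t_{k+1})=U(t_{k+1}-)+(0,nK_k),\qquad K_k=\int_{t_k}^{t_{k+1}}f\,dt,\qquad f=-\varphi_\delta*\partial_x|E|^2.
\end{equation}
Since $n$ does not jump, $V_t+j_x=0$ holds across the times $t_k$. Let $\cH_\delta$ be $\cH$ with $V$ in place of $n-1$. The scheme almost preserves the energy inequality.

\begin{prop}\label{energy}
For data as in Theorem~\ref{thm1} or~\ref{thm2}, one can choose $h=h(\delta)\leq\delta$ so that for $0\leq t\leq1/\delta$
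\[\cH_\delta(t)\leq\cH_\delta(0)+\delta,\qquad U(t,x)\in\Sigma_{R(t)},\qquad R(t)=R+\int_0^t\|f(s)\|_{L^\infty}\,ds.\]
\end{prop}

The remaining step is the passage to the limit.

\begin{prop}\label{compact}
Let $\gamma>1$. If these approximate solutions satisfy \eqref{mainbound} uniformly in $\delta$, then a subsequence converges to a global entropy solution satisfying \eqref{mainbound} and $\cH(t)\leq\cH(0)$.
\end{prop}

Section~\ref{sec2} collects the facts we need about the spaces and the unforced gas. The three propositions are proved in Sections~\ref{sec3}, \ref{sec4} and~\ref{sec5}. Section~\ref{sec6} contains the proof of Theorem~\ref{thm2}. In Section~\ref{sec7} we establish $L^1$ stability under a given force, and in Section~\ref{sec8} we deduce Theorem~\ref{thm3}.

Let us first see how the propositions fit together.

\begin{proof}[Proof of Theorem~\ref{thm1}]
By \eqref{Xbound} below, $\cH_\delta(0)$ is bounded in terms of $\|E_0\|_{H^1}$ and $\|\eta(U_0)\|_{L^1}$. Since $V\geq-1$ and $\|E\|_{L^2}$ is conserved, Proposition~\ref{energy} gives
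\[\|E(t)\|_{H^1}^2+\|\eta(U(t))\|_{L^1}\leq\cH_\delta(0)+1+2\|E_0\|_{L^2}^2\leq C.\]
Using \eqref{Xbound} again, $\|(V,j)\|\leq C$. Hence on any time interval $I$ of length at most one, Proposition~\ref{linear} yields
\[\int_I\|f\|_{L^\infty}\,dt\leq2\|E\|_{L^4_tL^\infty_x}\|E_x\|_{L^4_tL^\infty_x}\leq C.\]
So $R(t)\leq R+C(1+t)$, and \eqref{mainbound} holds uniformly in $\delta$. This part of the argument is also valid for $\gamma=1$. For $\gamma>1$ we conclude by Proposition~\ref{compact}.
\end{proof}

\section{Function spaces and the unforced gas}\label{sec2}
Implicit constants may depend on $\gamma$. Functions of bounded variation are taken right continuous. Write $\cL=i\partial_t+\partial_x^2$. The one dimensional Strichartz estimate~\cite[Section 2.3]{Ca}, on an interval containing $t_0$, reads
\begin{equation}\label{str}
\|E\|_{S^0}\lsm\|E(t_0)\|_{L^2}+\|\cL E\|_{L^{4/3}_tL^1_x+L^1_tL^2_x}.
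\end{equation}
Cutting a function $a\in X$ at height $\|a\|_X$ splits it into an $L^1$ part and an $L^2$ part, each of norm $\lsm\|a\|_X$. So on an interval $J$ with $|J|\leq1$, H\"older's inequality gives
\begin{equation}\label{prod}
\|aE\|_{L^{4/3}_tL^1_x+L^1_tL^2_x}\lsm|J|^{1/2}\|a\|_{L^\infty_tX}\|E\|_{S^0}.
\end{equation}

The space $X$ is the one controlled by the energy of the gas. Where $n\leq2$ we have $|n-1|+|m|\lsm\eta^{1/2}$. Where $n>2$ we have $n\lsm e(n)$ and $|m|\leq n+m^2/n\lsm\eta$. Therefore
\begin{equation}\label{Xbound}
\|U-\bar U\|_X\lsm\|\eta(U)\|_{L^1}^{1/2}+\|\eta(U)\|_{L^1}.
\end{equation}

By an \emph{unforced solution} we mean a weak-$*$ continuous solution of $U_t+F(U)_x=0$, with values in some $\Sigma_R$, such that for all $t\geq0$ and all test functions $\chi\geq0$
\begin{equation}\label{ei}
\int\eta(U(t))\chi(t)\,dx-\int\eta(U(0))\chi(0)\,dx\leq\int_0^t\!\!\int\eta(U)\chi_t+q(U)\chi_x\,dx\,ds.
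\end{equation}
The ones we use have their range in $\Sigma_R$ with $\gamma>1$, or in a compact subset of $\{n>0\}$. On such sets $|q|\leq C\eta$. Taking $\chi=e^{-\beta|x|}$ by approximation, applying Gronwall's inequality and letting $\beta\to0$, we get
\begin{equation}\label{decay}
\int\eta(U(t))\,dx\leq\int\eta(U(0))\,dx.
\end{equation}

\subsection{The case $\gamma>1$}
Put $\theta=\frac{\gamma-1}{2}$ and $\lambda=\frac{3-\gamma}{2(\gamma-1)}$. The weak entropy pair generated by $\zeta\in C^2(\R)$ is
\begin{equation}\label{weak}
(\eta_\zeta,q_\zeta)=n\int_{-1}^1\big(1,\ v+\theta\ell(n)z\big)\,\zeta(v+\ell(n)z)\,(1-z^2)^\lambda\,dz.
\end{equation}

\begin{theorem}[\cite{DP,LPT,LPS}]\label{LPS}
Let $\gamma>1$.

\textnormal{(a)} Every measurable datum with values in $\Sigma_R$ has a global unforced solution with values in $\Sigma_R$, for which \eqref{ei} also holds with $(\eta_\zeta,q_\zeta)$ whenever $\zeta$ is convex.

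\textnormal{(b)} Let $U^l$ be a sequence of functions on $(0,T)\times\R$ with values in $\Sigma_R$. If $\eta_\zeta(U^l)_t+q_\zeta(U^l)_x$ is precompact in $H^{-1}_{loc}$ for every $\zeta\in C^2$, then a subsequence converges almost everywhere.
\end{theorem}

\subsection{The case $\gamma=1$}
Let $r=\log n$. Set $\psi(a)=a$ for $a\leq0$ and $\psi(a)=2\sinh(a/2)$ for $a\geq0$. The Riemann problem with jumps $\Delta r,\Delta v$ is solved by two waves, whose signed strengths $a,b$ are determined by
\begin{equation}\label{riemann}
a-b=\Delta r,\qquad\psi(a)+\psi(b)=-\Delta v.
\end{equation}
Define $D=|a|+|b|$, a function of the left and right states, and
\[G(U)=\sup_{x_0<\dots<x_N}\sum_{i=1}^ND(U(x_{i-1}),U(x_i)).\]
Since $\psi'\geq1$ and $\psi$ is superadditive on $[0,\infty)$,
\begin{equation}\label{Dbound}
|\Delta r|\leq D\leq|\Delta r|+|\Delta v|,\qquad|\Delta v|\leq\psi(D).
\end{equation}

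\begin{theorem}[Nishida~\cite{Ni}; see~\cite{PRV} for Eulerian variables]\label{Nishida}
Let $\gamma=1$. A datum with values in $\Sigma_R$ and $G(U_0)<\infty$ has a global unforced solution with values in a compact subset of $\Sigma_R$, such that $G(U(t))\leq G(U_0)$.
\end{theorem}

We recall why Glimm's scheme gives the theorem in this form. By \eqref{riemann}, $D\leq d$ is equivalent to
\[|\Delta r|\leq d,\qquad-d\leq-\Delta v\leq\psi\Big(\frac{d+\Delta r}{2}\Big)+\psi\Big(\frac{d-\Delta r}{2}\Big).\]
Superadditivity then gives the triangle inequality for $D$. So neither solving Riemann problems nor sampling increases $G$, and $G$ is lower semicontinuous. The inequality $\psi(a)\geq a$ shows that $\Sigma_R$ is invariant for the Riemann problem.

\section{Linear estimates}\label{sec3}
We replace $E_x$ by $E_x-WE$, where $W$ is essentially a primitive of $V$. This is the quasi-derivative used for Sturm--Liouville operators with singular potentials~\cite{SS}. Here it acts as a normal form in the sense of Shatah~\cite{Sh}; compare~\cite{GN} for the Zakharov system. The price is the term $W_t$, and the continuity equation shows that $W_t$ is as good as $j$.

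\begin{proof}[Proof of Proposition~\ref{linear}]
As $V$ is real and bounded, there is a unique solution in $L^\infty_tL^2_x$. It is continuous in $L^2$ with constant norm. Define
\[W=(1+\partial_x)^{-1}V=\int_0^\infty e^{-y}V(t,x-y)\,dy,\qquad Z=E_x-WE.\]
The operator $(1+\partial_x)^{-1}$ maps $X$ into $X\cap L^\infty$, and
\[W_x=V-W,\qquad W_t=-j+(1+\partial_x)^{-1}j.\]
In particular $W$ is Lipschitz in $(t,x)$.

Suppose first that $(V,j)$ has been mollified in $x$. Then $E\in C_tH^1\cap S^1$, and
\[\cL E_x=V_xE+VE_x,\qquad\cL(WE)=(iW_t+W_{xx}+WV)E+2W_xE_x.\]
Since $V_x-W_{xx}=V-W$, the derivative of $V$ cancels in the difference:
\begin{equation}\label{Zeq}
\cL Z=aE+bE_x,\qquad a=V-W-iW_t-WV,\qquad b=2W-V.
\end{equation}
We have $\|W\|_{L^\infty}\lsm B$ and $\|a\|_{L^\infty_tX}+\|b\|_{L^\infty_tX}\lsm(1+B)^2$. Apply \eqref{str} and \eqref{prod} to $E$ and $Z$ on an interval $J$ starting at $t_0$. Using $E_x=Z+WE$, we obtain
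\[\|E\|_{S^1(J)}\lsm(1+B)\|E(t_0)\|_{H^1}+|J|^{1/2}(1+B)^2\|E\|_{S^1(J)}.\]
For $|J|\leq c(1+B)^{-4}$ the last term is absorbed. Iterating gives \eqref{lin1}.

For a general pair, mollify and pass to the limit. The norm of the pair does not increase, and $V,W,a,b$ converge boundedly almost everywhere. By Duhamel's formula the solutions converge in $C_tL^2$. Thus \eqref{lin1} persists, and so does \eqref{Zeq} in the sense of distributions. The right side of \eqref{Zeq} is in $L^\infty_tL^2_x$, so $Z\in C_tL^2$. Also $WE\in C_tL^2$, and hence $E\in C_tH^1$.

For \eqref{lin2}, let $Y=E-\tilde E$ and $d=\|(V-\tilde V,j-\tilde j)\|$. Then
\begin{align*}
\cL Y&=VY+(V-\tilde V)\tilde E,\\
\cL(Z-\tilde Z)&=aY+bY_x+(a-\tilde a)\tilde E+(b-\tilde b)\tilde E_x,\\
Y_x&=Z-\tilde Z+WY+(W-\tilde W)\tilde E,
\end{align*}
and
\[\|W-\tilde W\|_{L^\infty}+\|a-\tilde a\|_{L^\infty_tX}+\|b-\tilde b\|_{L^\infty_tX}\lsm(1+B)d.\]
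On the same short intervals we get $\|Y\|_{S^1(J)}\leq C(B)\big(\|Y(t_0)\|_{H^1}+d\|\tilde E\|_{S^1}\big)$. Iterate this and use \eqref{lin1} for $\tilde E$.
\end{proof}

To control the variation of the force we need one more derivative. Following Kato~\cite{Ka}, we obtain it by differentiating in time.

\begin{lemma}\label{H2}
Consider an approximate solution on $[0,T]$ with $E_0\in H^2$ and $|n-1|\leq A$. Then, uniformly in $\delta$ and $h$,
\begin{align}
\|E(t)\|_{H^2}&\leq C(A,T)\Big(\|E_0\|_{H^2}+\big\|\TV(m)\,\|E\|_{L^\infty_x}\big\|_{L^{4/3}(0,t)}\Big),\label{H2a}\\
\|f_x(t)\|_{L^1}&\leq4\|E_0\|_{L^2}\|E(t)\|_{H^2}.\label{H2b}
\end{align}
\end{lemma}
\begin{proof}
The potential is smooth in $x$ and Lipschitz in $t$. So $E\in C_tH^2$ and
\[\cL E_t=VE_t-j_xE,\qquad\|j_x\|_{L^1}\leq\TV(m).\]
In \eqref{str}, place $VE_t$ in $L^1_tL^2_x$ and $j_xE$ in $L^{4/3}_tL^1_x$. Gronwall's inequality bounds $\|E_t\|_{L^2}$ by the right side of \eqref{H2a}, and $E_{xx}=VE-iE_t$ gives \eqref{H2a}. The bound \eqref{H2b} follows from $\|E_x\|_{L^2}^2\leq\|E\|_{L^2}\|E_{xx}\|_{L^2}$.
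\end{proof}

\section{The energy inequality}\label{sec4}
\begin{proof}[Proof of Proposition~\ref{energy}]
In this proof $C_\delta$ may depend on $\delta$ and the data, but not on $h\leq\delta$. Conservation of $\|E\|_{L^2}$ gives
\[\|f\|_{L^1}+\|f_x\|_{L^1}+\|f\|_{L^\infty}\leq C_\delta.\]
The step \eqref{kick} adds $K_k$ to the velocity. It maps $\Sigma_{R'}$ into $\Sigma_{R'+\|K_k\|_{L^\infty}}$, and it preserves the finiteness of $\int\eta$, and of $G$ when $\gamma=1$. By Theorems~\ref{LPS} and~\ref{Nishida}, the scheme is defined for all times and $U(t,x)\in\Sigma_{R(t)}$. In particular $|U|+|F(U)|\leq C_\delta$ for $t\leq1+1/\delta$.

Let $\chi$ be bounded and Lipschitz in $(t,x)$, and write $\|\chi\|$ for its $W^{1,\infty}$ norm. Fix $t\in[t_k,t_{k+1})$ and test the unforced equation on $[t,t_{k+1})$ against $\chi(s,x)f(t,x)$. This gives
\begin{equation}\label{timecont}
\Big|\int\big((\chi U)(t_{k+1}-)-(\chi U)(t)\big)f(t)\,dx\Big|\leq C_\delta h\|\chi\|.
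\end{equation}
The jumps at $t_{k+1}$ are
\[[m]_k=nK_k,\qquad[\eta]_k=m(t_{k+1}-)K_k+\tfrac12nK_k^2.\]
Integrating \eqref{timecont} over the step and using $\int nK_k^2\,dx\leq C_\delta h^2$, we find
\begin{equation}\label{consist}
\begin{split}
&\Big|\int\chi(t_{k+1})[m]_k\,dx-\int_{t_k}^{t_{k+1}}\!\!\int\chi nf\,dx\,dt\Big|\\
&\qquad+\Big|\int\chi(t_{k+1})[\eta]_k\,dx-\int_{t_k}^{t_{k+1}}\!\!\int\chi mf\,dx\,dt\Big|\leq C_\delta h^2\|\chi\|.
\end{split}
\end{equation}

For the short wave, the energy identity with a smooth potential and the evenness of $\varphi_\delta$ give
\[\frac{d}{dt}\int|E_x|^2+V|E|^2\,dx=\int V_t|E|^2\,dx=\int j\,\partial_x|E|^2\,dx=-\int mf\,dx.\]
Combine this with \eqref{decay}, and with \eqref{consist} for $\chi=1$. Over a full step $\cH_\delta$ increases by at most $C_\delta h^2$. Over an incomplete step it increases by at most $C_\delta h$. There are at most $1+1/(\delta h)$ steps, so the total increase is $O_\delta(h)$.

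We choose $h(\delta)$ so small that this total is at most $\delta$, and the sum of the errors in \eqref{consist} is at most $\delta\|\chi\|$.
\end{proof}

\section{Compactness}\label{sec5}
From now on we write $(E^\delta,U^\delta)$ when the dependence on $\delta$ matters.

\begin{lemma}\label{limit}
Suppose that along a sequence $\delta\to0$, $\|E^\delta(t)\|_{H^1}+\|\eta(U^\delta(t))\|_{L^1}$ is bounded on $[0,T]$, and $U^\delta$ converges almost everywhere with values in a fixed compact subset of some $\Sigma_{R'}$. Then a subsequence converges to an entropy solution with data $(E_0,U_0)$, and $\cH(t)\leq\cH(0)$.
\end{lemma}
\begin{proof}
The force $f^\delta$ is bounded in $L^\infty_t(L^1\cap L^2)$. So for each test function $\chi(x)$,
\[\Big|\int(U^\delta(t)-U^\delta(s))\chi\,dx\Big|\leq C_\chi(|t-s|+h).\]
Hence the limit $U$ is weak-$*$ continuous, and $U^\delta(t)\rightharpoonup U(t)$ for every $t$. Also $E^\delta_t$ is bounded in $L^\infty_tH^{-1}$. Along a subsequence, $E^\delta\to E$ locally uniformly and $E^\delta(t)\rightharpoonup E(t)$ in $H^1$. It follows that $f^\delta\rightharpoonup-\partial_x|E|^2$ weakly in $L^2_{loc}$.

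Since $U^\delta$ and $V^\delta$ converge strongly in $L^2_{loc}$, we can pass to the limit in $V^\delta E^\delta$, $n^\delta f^\delta$, $m^\delta f^\delta$, $F(U^\delta)$, $\eta(U^\delta)$ and $q(U^\delta)$. Summing the unforced equation and \eqref{ei} over the steps, and using \eqref{consist}, we obtain \eqref{ES} and \eqref{entropy}.

By convexity $\eta(U)\in L^\infty_tL^1_x$, so $(n-1,m)$ is a conserved pair. Proposition~\ref{linear} shows that $E\in C_tH^1$, and $\|E(t)\|_{L^2}=\|E_0\|_{L^2}$. Finally,
\[\cH_\delta(t)+\|E_0\|_{L^2}^2=\int|E^\delta_x|^2+(\varphi_\delta*n^\delta)|E^\delta|^2+\eta(U^\delta)\,dx.\]
Each term on the right is nonnegative and lower semicontinuous under the convergences above. As $\cH_\delta(0)\to\cH(0)$, the energy inequality follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{compact}]
Fix $T$, and let $\mu^\delta_\zeta=\eta_\zeta(U^\delta)_t+q_\zeta(U^\delta)_x$ on $(0,T)\times\R$. By \eqref{mainbound}, these distributions are bounded in $W^{-1,\infty}$. By \eqref{weak}, the step \eqref{kick} changes $\eta_\zeta$ by at most $C|K_k|$. So for convex $\zeta$, Theorem~\ref{LPS}(a) gives
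\[\mu^\delta_\zeta\leq\nu^\delta,\]
where $\nu^\delta$ is the measure with density $C|K_k|$ on each line $t=t_{k+1}$. Its mass is at most $C\int_0^T\|f^\delta\|_{L^1}\,dt$, which is bounded.

The nonnegative measures $\nu^\delta-\mu^\delta_\zeta$ are bounded as distributions, hence locally bounded in mass. The same is then true of $\mu^\delta_\zeta$. This extends to all $\zeta\in C^2$, since each is a difference of convex $C^2$ functions. By Murat's lemma~\cite{Mu}, a sequence bounded in $W^{-1,\infty}$ and locally bounded in measures is precompact in $H^{-1}_{loc}$.

Now Theorem~\ref{LPS}(b), a diagonal argument in $T$ and Lemma~\ref{limit} give a global solution. The bounds \eqref{mainbound} pass to the limit by convexity.
\end{proof}

\section{Total variation bounds}\label{sec6}
For $\gamma=1$ the set $\Sigma_R$ gives no lower bound on the density, and \eqref{Dbound} bounds $\TV(v)$ only exponentially in $G$. However, Lemma~\ref{H2} needs only the variation of the momentum, and this is linear in $G$.

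\begin{lemma}\label{TVm}
Let $\gamma=1$. If $U$ takes values in $\Sigma_{R'}$, then $\TV(m)\leq C(R')G(U)$. Adding a function $K$ to the velocity increases $G$ by at most $\TV(K)$.
\end{lemma}
\begin{proof}
On $\Sigma_{R'}$ we have $n\leq e^{R'}$ and $|m|\leq e^r(R'-r)\leq e^{R'}$. Take two states $U_-,U_+$. If $D\geq1$, then $|\Delta m|\leq2e^{R'}D$. If $D<1$, then $|\Delta r|\leq D$ and $|\Delta v|\leq2D$ by \eqref{Dbound}, so
\[|\Delta m|\leq n_+|\Delta v|+|m_-|\,|e^{\Delta r}-1|\leq4e^{R'}D.\]
For the second claim, change $\Delta v$ by $s$ in \eqref{riemann}. Then $a$ and $b$ change by a common amount, which is at most $|s|/2$ because $\psi'\geq1$. So $D$ changes by at most $|s|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The datum lies in some $\Sigma_R$, and $G(U_0)<\infty$ by \eqref{Dbound}. As shown in the introduction, the approximate solutions satisfy \eqref{mainbound}. In particular, on $[0,T]$ the functions $n$ and $E$ are bounded uniformly in $\delta$.

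Theorem~\ref{Nishida}, Lemma~\ref{TVm} and \eqref{H2b} give
\[G(U(t))\leq G(U_0)+C\int_0^t\|E(s)\|_{H^2}\,ds,\]
while \eqref{H2a} and Lemma~\ref{TVm} give
\[\|E(t)\|_{H^2}\leq C_T\Big(1+\sup_{s\leq t}G(U(s))\Big).\]
By Gronwall's inequality both quantities are bounded on $[0,T]$, uniformly in $\delta$.

From \eqref{Dbound} we get $\TV(r)\leq G$ and $\TV(v)\leq\psi(G)$. As the energy is finite, $(r,v)\to0$ at spatial infinity. So $U^\delta$ stays in a fixed compact subset of $\{n>0\}$ and has bounded variation. The equation and \eqref{kick} then give
\begin{equation}\label{helly}
\|U^\delta(t)-U^\delta(s)\|_{L^1}\leq C_T(|t-s|+h).
\end{equation}
Helly's theorem and a diagonal argument in $T$ give an almost everywhere convergent subsequence. Lemma~\ref{limit} applies, and the bounds pass to the limit by lower semicontinuity.
\end{proof}

\section{Stability under a given force}\label{sec7}
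Near $\bar U$ the Euler system is strictly hyperbolic and genuinely nonlinear. We use the following facts from~\cite{BLY} and~\cite[Chapters 7--9]{Br}, valid for data in $\bar U+L^1$ of small variation.

\begin{enumerate}
\item[(i)] Front tracking approximations with parameter $\varepsilon\to0$, whose data converge in $L^1$ to $U$, converge to an unforced solution $P_tU$. The semigroup $P$ is Lipschitz in $(t,U)$ for the $L^1$ norm. The nonphysical fronts have total strength $O(\varepsilon)$.

\item[(ii)] Let $\mathcal V$ be the total strength of the fronts and $\mathcal Q$ the interaction potential. Glimm's functional $\Upsilon=\mathcal V+C_0\mathcal Q$ is comparable to the total variation and does not increase.

\item[(iii)] For two approximations $u,\tilde u$, let $z_1(x),z_2(x)$ be the signed strengths of the Hugoniot jumps joining $u(x)$ to $\tilde u(x)$. Denote their positive and negative parts by $z_i^\pm$. The functional
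\[\Phi=\sum_{i=1}^2\int z_i^+W_i^++z_i^-W_i^-\,dx,\qquad W_i^\pm=1+c_1A_i^\pm+c_2\big(\mathcal Q(u)+\mathcal Q(\tilde u)\big)\in[1,2],\]
is comparable to $\|u-\tilde u\|_{L^1}$, and $\Phi(t)\leq\Phi(s)+C\varepsilon(t-s)$ for $s\leq t$. Here $A_i^\pm(x)$ is a sum of absolute strengths of fronts, selected by their family, their side of $x$, and the approximation they belong to.

\item[(iv)] Let $\Lambda$ be a sufficiently large bound for the wave speeds. If $U^\sharp(x/t)$ is Lax's solution of the Riemann problem with states $U(y\pm)$, then as $h\to0$
\[\int_{|x-y|\leq\Lambda h}\big|P_hU(x)-U^\sharp((x-y)/h)\big|\,dx=o(h).\]
If $a<y<b$ and $A=DF(U(y))$, then
\[\int_{a+\Lambda h}^{b-\Lambda h}\big|P_hU-e^{-hA\partial_x}U\big|\,dx\lsm h\,\TV(U;(a,b))^2.\]
\end{enumerate}

The first lemma adapts the way Amadori and Guerra~\cite{AG} and Colombo and Guerra~\cite{CG} use $\Phi$ for balance laws.

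\begin{lemma}\label{split}
There are $0<\kappa<\frac12$ and $L\geq1$, independent of $h$ and $N$, with the following property. Let $U_0\in\cU(\kappa)$, $w_k\in L^1$ and $\sum_{k<N}\TV(w_k)\leq\kappa$. Then the recursion $U_{k+1}=P_hU_k+w_k$ is well defined, and
\begin{equation}\label{split1}
\TV(P_tU_k)\leq L\Big(\TV(U_0)+\sum_{i<k}\TV(w_i)\Big),\qquad t\geq0,\quad k\leq N.
\end{equation}
For two such recursions,
\begin{equation}\label{split2}
\|U_N-\tilde U_N\|_{L^1}\leq L\Big(\|U_0-\tilde U_0\|_{L^1}+\sum_{k<N}\|w_k-\tilde w_k\|_{L^1}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Approximate the data and the $w_k,\tilde w_k$ in $L^1$ by step functions, without increasing the variation. Run front tracking, restarting it after each addition. Consider one restart, at which $u,\tilde u$ become $u+w,\tilde u+\tilde w$.

The wave strengths in a Riemann problem are $C^2$ functions of the two states and vanish on the diagonal. So at each jump of $u$ or $w$, the new strengths differ from the old ones by $O(|\Delta w|+\|w\|_{L^\infty}|\Delta u|)$. At a nonphysical front there is an additional $O(|\Delta u|)$. Since $\|w\|_{L^\infty}\leq\TV(w)$, these changes add up to $O(\TV(w)+\varepsilon)$.

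The quantities $\mathcal V,\mathcal Q,A_i^\pm$ are Lipschitz functions of the strengths in the $\ell^1$ norm, and splitting a rarefaction into small fronts does not change them. Thus $\Upsilon(u)$ increases by $O(\TV(w)+\varepsilon)$. Each weight $W_i^\pm$ changes by $O(\beta)$, where $\beta=\TV(w)+\TV(\tilde w)+\varepsilon$. Likewise $z_i(x)$ changes by $O(|w||u-\tilde u|+|w-\tilde w|)$. The integrand of $\Phi$ is Lipschitz in $z_i$, so
\[\Phi_{\rm new}\leq(1+C\beta)\Phi_{\rm old}+C\|w-\tilde w\|_{L^1}.\]

The numbers $\beta$ sum to at most $2\kappa+N\varepsilon$. For small $\kappa$ and $\varepsilon$, the approximations therefore remain in the range where (i)--(iii) apply. Iterate the two estimates and let $\varepsilon\to0$ with $N$ fixed.
\end{proof}

Set $\kappa_0=\kappa/(2L)$. In the rest of this section $U$ is weak-$*$ continuous on $[0,T]$ and satisfies
\begin{equation}\label{forced}
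U(t)\in\cU(\kappa_0),\qquad U_t+F(U)_x=g,\qquad\eta(U)_t+q(U)_x\leq C,
\end{equation}
where $\|g(t)\|_{L^1}+\TV(g(t))$ is bounded. The next lemma follows the argument of Bressan and De Lellis~\cite{BD}, with a force added.

\begin{lemma}\label{tangent}
The quantity
\[d(\tau,h)=\Big\|U(\tau+h)-P_hU(\tau)-\int_\tau^{\tau+h}g\,dt\Big\|_{L^1}\]
is $O(h)$ uniformly in $\tau$, and is $o(h)$ for almost every $\tau$.
\end{lemma}
\begin{proof}
By the equation, $U$ is Lipschitz in time for the $L^1$ norm. This gives the first claim, and shows that $U$ is a $BV_{loc}$ function of $(t,x)$. Outside a set of zero length, every point is then a point of approximate continuity or an approximate jump point~\cite[Theorem 3.78]{AFP}. We fix $\tau$ such that the line $t=\tau$ misses this set and $\tau$ is a Lebesgue point of $t\mapsto\TV(U(t))$. Almost every $\tau$ qualifies.

\smallskip\noindent\textbf{Step 1:} Behavior near a point $(\tau,y)$. The functions $U(\tau+hs,y+hz)$ converge in $L^1_{loc}$ to a constant or to a single straight jump. They are uniformly Lipschitz in $s$ for the $L^1$ norm in $z$, so the convergence holds for each fixed $s$. Taking $s=0$ identifies the two states as $U(\tau,y\pm)$.

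The force and the constant in \eqref{forced} scale out, so the limit is an unforced solution. A small jump satisfying the entropy inequality is a Lax shock. Hence the limit is the Riemann solution in (iv), and
\begin{equation}\label{cone}
\int_{|x-y|\leq\Lambda h}\Big|U(\tau+h)-P_hU(\tau)-\int_\tau^{\tau+h}g\,dt\Big|\,dx=o(h).
\end{equation}

\smallskip\noindent\textbf{Step 2:} Variation between the cones. Given $\varepsilon>0$, choose $-\infty=y_0<y_1<\dots<y_{N+1}=\infty$ so that the variation $\omega_i$ of $U(\tau)$ on each open interval $(y_i,y_{i+1})$ is less than $\varepsilon$. For $t>\tau$ close to $\tau$, let $\omega_i(t)$ be the variation of $U(t)$ on
\[I_i(t)=\big(y_i+\Lambda(t-\tau),\ y_{i+1}-\Lambda(t-\tau)\big).\]
By lower semicontinuity, $\liminf_{t\downarrow\tau}\omega_i(t)\geq\omega_i$. By Step 1, the variation of $U(t)$ on $|x-y_i|\leq\Lambda(t-\tau)$ has lower limit at least $|U(\tau,y_i+)-U(\tau,y_i-)|$.

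These finitely many variations add up to $\TV(U(t))$, and their lower bounds add up to $\TV(U(\tau))$. Since $\tau$ is a Lebesgue point, it follows that
\begin{equation}\label{mean}
\frac1h\int_\tau^{\tau+h}|\omega_i(t)-\omega_i|\,dt\to0.
\end{equation}

\smallskip\noindent\textbf{Step 3:} Linear comparison. Let $U_i^*$ be a value of $U(\tau)$ on $(y_i,y_{i+1})$, and $A=DF(U_i^*)$. By $L^1$ continuity, $|U(t)-U_i^*|\leq\omega_i(t)+2\varepsilon$ on $I_i(t)$ for $t$ close to $\tau$. So in the equation
\[U_t+AU_x=g-\partial_x(F(U)-AU),\]
the last term is a measure of mass $O((\omega_i(t)+\varepsilon)\omega_i(t))$ on $I_i(t)$. Also $\|e^{-sA\partial_x}g-g\|_{L^1}\lsm s\TV(g)$. Diagonalizing $A$, integrating along characteristics and using \eqref{mean}, we get
\[\int_{I_i(\tau+h)}\Big|U(\tau+h)-e^{-hA\partial_x}U(\tau)-\int_\tau^{\tau+h}g\,dt\Big|\,dx\lsm h\varepsilon\omega_i+o(h).\]
By (iv), replacing $e^{-hA\partial_x}$ by $P_h$ costs $O(h\omega_i^2)$. Summing over $i$ and adding \eqref{cone} at each $y_i$ gives $\limsup_{h\to0}d(\tau,h)/h\lsm\varepsilon$. Now let $\varepsilon\to0$.
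\end{proof}

\begin{prop}\label{stab}
Let $(U,g)$ and $(\tilde U,\tilde g)$ satisfy \eqref{forced}, with $\int_0^T\TV(g)\,dt\leq\kappa_0$ and $\int_0^T\TV(\tilde g)\,dt\leq\kappa_0$. Then
\[\|(U-\tilde U)(t)\|_{L^1}\leq L\Big(\|(U-\tilde U)(0)\|_{L^1}+\int_0^t\|g-\tilde g\|_{L^1}\,ds\Big).\]
\end{prop}
\begin{proof}
For $t_0\in[0,h)$, let $t_k=t_0+kh$, $0\leq k\leq N$, be the grid points in $[0,t]$. The average over $t_0$ of $\sum_{k<N}(d+\tilde d)(t_k,h)$ equals
\[\frac1h\int_0^{t-h}(d+\tilde d)(\tau,h)\,d\tau.\]
This tends to zero by Lemma~\ref{tangent} and dominated convergence. So we can choose $t_0=t_0(h)$ for which the sum is $o(1)$.

Put $w_k=\int_{t_k}^{t_{k+1}}g\,ds$. Let $U^{(k)}$ be the value at step $N$ of the recursion in Lemma~\ref{split}, started at step $k$ from $U(t_k)$. Both $U(t_{k+1})$ and $P_hU(t_k)+w_k$ belong to $\cU(\kappa)$, so \eqref{split2} gives
\[\|U^{(k+1)}-U^{(k)}\|_{L^1}\leq L\,d(t_k,h).\]
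Since $U^{(N)}=U(t_N)$, we get $\|U(t_N)-U^{(0)}\|_{L^1}=o(1)$, and likewise for $\tilde U$. Estimate $U^{(0)}-\tilde U^{(0)}$ by \eqref{split2} and let $h\to0$.
\end{proof}

\section{Completing the proof}\label{sec8}
\begin{proof}[Proof of Theorem~\ref{thm3}]
(a) Both solutions satisfy \eqref{forced}, with $g=(0,-n\partial_x|E|^2)$ and $\|g\|_{L^1}+\TV(g)\lsm M^2$. Moreover
\[\|g-\tilde g\|_{L^1}\lsm M^2\|U-\tilde U\|_{L^1}+M\|E-\tilde E\|_{H^1}.\]
The pairs $(n-1,m)$ and $(\tilde n-1,\tilde m)$ are conserved, with norm $\lsm M$. As $L^1\subset X$, \eqref{lin2} gives
\begin{equation}\label{Ediff}
\|(E-\tilde E)(t)\|_{H^1}\leq C(M,T)\big(\|E_0-\tilde E_0\|_{H^1}+y(t)\big),\qquad y(t)=\sup_{s\leq t}\|(U-\tilde U)(s)\|_{L^1}.
\end{equation}
Divide $[0,T]$ into at most $C(M,T)$ intervals on which Proposition~\ref{stab} applies. We obtain
\[y(t)\leq C(M,T)\Big(\|U_0-\tilde U_0\|_{L^1}+\|E_0-\tilde E_0\|_{H^1}+\int_0^ty(s)\,ds\Big).\]
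Gronwall's inequality and \eqref{Ediff} prove the estimate.

(b) Let $\kappa_1=\kappa_0/(2L)$, and run the scheme \eqref{kick} with $P_t$ as the unforced evolution. As long as $t\leq1$ and $\TV(U)\leq\kappa_0$, we have $|n-1|\leq\frac12$ and $\TV(m)\leq1$. Raise \eqref{H2a} to the power $\frac43$ and use $\|E\|_{L^\infty}\lsm\|E\|_{H^2}$. Gronwall's inequality then gives $\|E(t)\|_{H^2}\lsm\|E_0\|_{H^2}$. By \eqref{H2b}, the increments $w_k=(0,nK_k)$ satisfy
\[\TV(w_k)\lsm\TV(K_k)\lsm h\|E_0\|_{H^2}^2.\]
Take $T=c(1+\|E_0\|_{H^2}^2)^{-1}$ with $c$ so small that these add up to at most $\kappa_1$. By \eqref{split1} and induction on $k$, the scheme is defined on $[0,T]$ and $U(t)\in\cU(\kappa_0)$.

The values of $U$ stay in a fixed compact subset of $\{n>0\}$. So the computation in Section~\ref{sec4} applies and gives \eqref{consist} and the energy inequality. The bound \eqref{helly} holds as before. Helly's theorem and Lemma~\ref{limit} now produce an entropy solution on $[0,T]$. By lower semicontinuity and \eqref{helly}, it belongs to the class in (a).
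\end{proof}

\end{document}
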